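# Quadratic presentations of quantum conformal superspaces and flag supervarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervantes, Fioresi and Lledó gave a presentation and a standard monomial basis for the quantum chiral conformal superspace $\mathrm{Gr}_q(2|0;4|1)$. The corresponding problem for the full conformal superspace $\mathrm{Fl}(2|0,2|1;4|1)$ has remained open. We solve it for all quantum supervarieties of flags in $\mathbb C^{m|n}$ whose members have dimension $k|0$ or codimension $l|0$. We give explicit quadratic defining relations and a standard monomial basis, over any commutative ring and for any invertible $q$. Over a field, these algebras and all their Segre–Veronese subalgebras are Koszul. We also construct the big cell, with its quantum Poincaré coaction, for any number of supersymmetries.

## 1. Introduction

Fix $m\ge1$, $n\ge0$, and finite sets $\mathcal K,\mathcal L$ of positive integers. Let $r,s$ be their maxima (zero for an empty set), and assume $r+s\le m$. Let $X$ be the supervariety of flags in $\mathbb C^{m|n}$ with members of dimensions
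$$k|0\quad(k\in\mathcal K),\qquad (m-l)|n\quad(l\in\mathcal L).$$
For $m=4$ and $\mathcal K=\mathcal L=\{2\}$, this is conformal superspace with $n$ supersymmetries. The quantum coordinate ring $R$ of $X$ is generated by minors of a quantum supermatrix together with minors of its inverse.

**Previous results.**

- Cervantes, Fioresi and Lledó [2] treat $\mathrm{Gr}_q(2|0;4|1)$ over $\mathbb C[q^{\pm1}]$. They give a presentation, a standard basis, the coaction and the big cell. Fioresi, Lledó and Razzaq [5] treat $\mathrm{Gr}_q(2|0;4|2)$.
- When $\mathcal L=\emptyset$, no inverse matrix occurs. Standard bases then come from supersymmetric straightening [1, 7] and its quantum version [8]. For the classical super Plücker relations, see [12].
- When $n=0$, the presentation is due to Taft and Towber [14]. Bases involving the inverse matrix use Stembridge's rational tableaux [13] and were quantized in [3].
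- For $\mathrm{Fl}(2|0,2|1;4|1)$, Fioresi, Latini, Lledó and Nadal [4] give the classical equations and characterize a quantization by a quantum section. They leave open the quantum incidence relations and the commutation relations between the two families of minors, remarking that finding the latter "seems an unsurmountable calculation". The same obstacle is recorded in [6].

**What is new.** Theorem 1 settles the case where $n\ge1$ and both $\mathcal K$ and $\mathcal L$ are nonempty. It gives all commutation and incidence relations, proves that they are complete, and gives a basis and the Koszul property. Roots of unity and positive characteristic are allowed. Theorem 2 treats the other orderings of the even and odd indices, and the non-chiral big cell. Section 8 shows that the restriction on the flag type cannot simply be dropped.

## 2. Statement of the main theorem

### The quantum supergroup

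Let $\Lambda=\mathbb Z[q^{\pm1}]$ and $z=q-q^{-1}$. Let $\Bbbk$ be a nonzero commutative $\Lambda$-algebra. The *letters* $1,\dots,m$ are even and $m+1,\dots,m+n$ are odd. Write $p(i)$ for the parity and $\epsilon_{ij}=(-1)^{p(i)p(j)}$.

Put $g_{ij}=\epsilon_{ij}$ for $i\ne j$. Put $g_{ii}=q$ for even $i$ and $g_{ii}=-q^{-1}$ for odd $i$. On the free module $V$ with basis $v_i$, define
$$g(v_i\otimes v_k)=g_{ik}\,v_k\otimes v_i+z\,\mathbf 1_{i<k}\,v_i\otimes v_k=\sum_{j,l}G_{ik,jl}\,v_j\otimes v_l .$$
The matrix $G$ is symmetric. The operator $g$ satisfies the braid relation and $(g-q)(g+q^{-1})=0$.

For a matrix $T=(t_{ij})$ with $t_{ij}$ of parity $p(i)+p(j)$, set
$$(T_1)_{ik,jl}=t_{ij}\delta_{kl},\qquad (T_2)_{ik,jl}=(-1)^{p(i)(p(k)+p(l))}\delta_{ij}t_{kl}.$$
Manin's superalgebra $M$ is generated by the $t_{ij}$, with odd generators squaring to zero, subject to
$$GT_1T_2=T_1T_2G. \tag{1}$$
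Our $q$ is the $q^{-1}$ of [2]. By (1), any two generators commute up to a sign and a power of $q$, except that
$$t_{ij}t_{kl}=\pm t_{kl}t_{ij}\pm z\,t_{il}t_{kj}\qquad(i<k,\ j<l). \tag{2}$$
The ordered monomials in which odd generators have exponent at most one form a basis of $M$. Indeed, they span over $\Lambda$, and they are independent over $\mathbb Q(q)$ by [10].

The Hopf superalgebra $H=\mathrm{GL}_q(m|n)$ is obtained by adjoining the entries $\bar t_{ij}$ of an inverse matrix $\bar T$, again with odd entries squaring to zero. Its coproduct is $\Delta t_{ij}=\sum_k t_{ik}\otimes t_{kj}$.

Interchanging $t_{ij}$ and $\bar t_{ji}$ defines a linear involution $*$ of $H$ with $(ab)^*=b^*a^*$. It is well defined because it sends (1) to the transpose of $G\bar T_2\bar T_1=\bar T_2\bar T_1G$ and preserves the other relations. Checking on generators gives $\Delta(a^*)=\Delta(a)^*$, where $(a\otimes b)^*=(-1)^{p(a)p(b)}a^*\otimes b^*$.

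### Minors

A *column* $I$ is a finite multiset of letters with no repeated even letter. Write $i_1\le i_2\le\cdots$ for its entries, $|I|$ for their number and $\Sigma I$ for their sum. Let $\#_hI$ be the number of entries at most $h$. Multiset union is written $+$.

For a word $w$, let $v_w=v_{w_1}\otimes v_{w_2}\otimes\cdots$. Let $v_I$ correspond to the increasing word of $I$. Put
$$\chi(w)=\prod_{a<b,\ w_a>w_b}(-q\,\epsilon_{w_aw_b}),\qquad e_I=\sum_w\chi(w)v_w,$$
where $w$ runs over the distinct rearrangements of $I$. Let $\chi(I,J)$ be $\chi$ of the increasing word of $I$ followed by that of $J$. If the letter $i$ has multiplicity $\mu_i$ in $I$, put
$$(I)!=\prod_i\prod_{a=1}^{\mu_i}\frac{q^{2a}-1}{q^2-1},\qquad \langle I,J\rangle=\chi(I,J)\,\frac{(I+J)!}{(I)!\,(J)!}\in\Lambda .$$
Set $\langle I,J\rangle=0$ if $I+J$ is not a column. Note that $\langle I,J\rangle$ is a unit when $I$ and $J$ are disjoint.

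For a word $\mathbf c$ of $k$ even letters, define a linear map by $x_{\mathbf c}(v_w)=t_{w_1c_1}\cdots t_{w_kc_k}$. Let $R\subset H$ be the subalgebra generated by
$$D_I=x_{1,\dots,k}(e_I)\quad(|I|=k\in\mathcal K),\qquad \bar D_J=x_{m-s+1,\dots,m-s+l}(e_J)^*\quad(|J|=l\in\mathcal L).$$

Grade $H$ by *column weight*: $\deg t_{ij}=\varepsilon_j$ and $\deg\bar t_{ji}=-\varepsilon_j$. The weights of the different types of generators of $R$ are linearly independent. Hence $R$ is graded by the *multidegree* in $\mathbb N^{\mathcal K}\times\mathbb N^{\mathcal L}$.

For $\Bbbk=\mathbb C$ and $q=1$, the $D_I$ are the Plücker coordinates of the span of the first $k$ columns of $T$. The $\bar D_J$ are those of the common kernel of the indicated $l$ rows of $T^{-1}$. These subspaces define a faithfully flat map $\mathrm{GL}(m|n)\to X$. So in this case $R$ is the multihomogeneous coordinate ring of $X$.

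### Relations

Capital letters below denote columns. All minors that occur must be generators of $R$.

**Plücker relations.** For $k\ge l$, $|A|\le k$, $|C|\le l$, $|A|+|B|+|C|=k+l$ and $|B|>k$:
$$\sum_{\substack{B'+B''=B\\|A|+|B'|=k}}\chi(B',B'')\langle A,B'\rangle\langle B'',C\rangle\,D_{A+B'}D_{B''+C}=0. \tag{P}$$

**Exchange relations.** For $|J|=l<k=|I|$:
$$(-q)^{l(k-l)}D_JD_I=\sum_{\substack{I'+I''=I\\|I''|=l}}\chi(I',I'')\langle J,I'\rangle\,D_{J+I'}D_{I''}. \tag{E}$$

These two families are modelled on [1, 14]. Their *mirrors* are obtained by replacing $D$ by $\bar D$ and reversing each product.

**Incidence relations.** For a set $Z$ of even letters disjoint from $B$, and $u>|Z|$:
$$\sum_{|K|=u,\ K\cap Z=\emptyset}\chi(K,Z)^2\,(K)!\,\langle K,B\rangle\langle K,A\rangle\,\bar D_{K+B}D_{K+A}=0. \tag{I}$$

**Cross relations.** Consider the free algebra on symbols $v_i,v_i^*$, where $*$ reverses products. Move starred letters to the left by the rule
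$$v_iv_j^*\longmapsto g_{ij}\,v_j^*v_i+z\,\delta_{ij}\sum_{a<i}v_a^*v_a. \tag{3}$$
The rule has no overlaps, so every element has a unique normal form. Let $c^{IJ}_{I'J'}\in\Lambda$ be the coefficient of $(v_{J'})^*v_{I'}$ in the normal form of $e_Ie_J^*$. The relations are
$$D_I\bar D_J=\sum_{I',J'}c^{IJ}_{I'J'}\,\bar D_{J'}D_{I'}. \tag{C}$$

### Standard words

Define a relation $\preceq$ on the generators as follows.

- $D_I\preceq D_J$ if $|I|\ge|J|$ and $i_c\le j_c$ for all $c\le|J|$, with equality allowed only for even letters.
- $\bar D_J\preceq\bar D_I$ if $I,J$ satisfy that same condition.
- $\bar D_J\preceq D_I$ if $\#_hI+\#_hJ\le h$ for all $h\le m$. This is Stembridge's condition [13], applied to the even letters.
- $D_I\preceq\bar D_J$ never holds.

The first condition implies $\#_hJ\le\#_hI$ for all $h$, and it follows that $\preceq$ is transitive. A word in the generators is *standard* if each factor is $\preceq$ the next.

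**Theorem 1.** *Let $\Bbbk$ be any nonzero commutative ring and $q\in\Bbbk$ any unit.*

1. *The relations* (P), (E), *their mirrors,* (I) *and* (C) *are a complete set of defining relations for $R$.*
2. *The standard words form a $\Bbbk$-basis of $R$. Moreover, $R$ is a direct summand of the module $H$, and $\Delta$ restricts to a coaction $R\to H\otimes R$.*
3. *If $\Bbbk$ is a field, $R$ has a quadratic Gröbner basis and is Koszul. For every nonzero multidegree $\mathbf a$, the algebra $R^{(\mathbf a)}=\bigoplus_{d\ge0}R_{d\mathbf a}$ is generated by $R_{\mathbf a}$, has a quadratic Gröbner basis, and is Koszul.*

The algebra of [2] is the case $m|n=4|1$, $\mathcal K=\{2\}$, $\mathcal L=\emptyset$. Working in $\mathrm{SL}_q(m|n)$, as [2] does, makes no difference for $n\ge1$. Indeed, the Berezinian is a central unit of nonzero $\varepsilon_{m+n}$-degree, while $R$ has $\varepsilon_{m+n}$-degree zero. Thus $R\cap(\mathrm{Ber}-1)H=0$.

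### Example: conformal superspace

Let $\mathcal K=\mathcal L=\{2\}$. We write out the two families left open in [4]; these expansions are not used in the proofs.

For $i<j$, put $[ij]=D_{ij}$ and $[ji]=-q\epsilon_{ij}D_{ij}$. Put $[ii]=(1+q^2)D_{ii}$ for odd $i$ and $[ii]=0$ for even $i$. Define $\overline{[ij]}$ in the same way from $\bar D$, and let $P_K=\bar D_KD_K$.

The incidence, or twistor, relations are
$$E_{ab}:=\sum_c\overline{[cb]}\,[ca]=0,\qquad E:=\sum_K(K)!\,P_K=0.$$
The remaining instance of (I), with $Z=\{h\}$, is $E-E_{hh}+(q^2-1)\sum_{a>h}E_{aa}=0$.

If $I$ and $J$ are disjoint, (C) says that $D_I$ and $\bar D_J$ supercommute. For distinct $a,b,i$, it gives
$$[ai]\overline{[bi]}=\epsilon_{ab}\Big(g_{ii}\epsilon_{ai}\epsilon_{bi}\overline{[bi]}[ai]+zq^{\operatorname{sgn}(a-i)+\operatorname{sgn}(b-i)}\sum_{c<i}\overline{[cb]}[ca]\Big).$$
For $i<j$, it gives
$$D_{ij}\bar D_{ij}=g_{ii}g_{jj}P_{ij}+zg_{jj}\sum_{c<i}P_{cj}+zq^{-2}\sum_{c<j}\Big(g_{ii}\overline{[ci]}[ci]+z\sum_{d<i}\overline{[cd]}[cd]\Big).$$
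For odd $i$ and $b\ne i$, it gives
$$D_{ii}\overline{[bi]}=q^{-2}\overline{[bi]}D_{ii}+z\epsilon_{bi}q^{\operatorname{sgn}(b-i)-1}\sum_{c<i}\overline{[cb]}D_{ci},$$
$$D_{ii}\bar D_{ii}=q^{-4}P_{ii}-zq^{-3}\sum_{c<i}P_{ci}+z^2q^{-2}\sum_{\max K<i}(K)!\,P_K .$$
The formula for $[bi]\bar D_{ii}$ is obtained from that for $D_{ii}\overline{[bi]}$ by interchanging $D$ and $\bar D$ and reversing products.

## 3. The relations hold

It suffices to work over $\Lambda$. Then $M$ and the tensor powers of $V$ are torsion-free.

### Antisymmetrizers

Put $b=-qg^{-1}$, so that $(b-q^2)(b+1)=0$. For $i<j$ we have $b(v_i\otimes v_j)=-q\epsilon_{ij}v_j\otimes v_i$. On $v_i\otimes v_i$, the operator $b$ acts by $-1$ if $i$ is even and by $q^2$ if $i$ is odd.

Let $b_i$ act in positions $i,i+1$ of $V^{\otimes k}$, and define $b_\pi$ for $\pi\in S_k$ by a reduced expression. Comparing coefficients shows that the $e_I$ with $|I|=k$ form a basis of
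$$\Gamma^k=\bigcap_i\ker(b_i-q^2).$$

Let $\mathsf a_k=\sum_{\pi\in S_k}b_\pi$. Let $\mathsf s_{u,v}$ be the sum of the $b_\pi$ over the permutations that increase on $\{1,\dots,u\}$ and on $\{u+1,\dots,u+v\}$. Coset factorization gives
$$\mathsf a_kb_i=q^2\mathsf a_k,\qquad \mathsf a_{u+v}=\mathsf s_{u,v}(\mathsf a_u\otimes\mathsf a_v).$$
Factoring through the stabilizer of the increasing word gives $\mathsf a_kv_I=(I)!\,e_I$. Hence $\mathsf a_kv_w=\chi(w)(I)!\,e_I$ if $w$ rearranges a column $I$, and $\mathsf a_kv_w=0$ if $w$ repeats an even letter. Consequently
$$\mathsf s_{|I|,|J|}(e_I\otimes e_J)=\langle I,J\rangle e_{I+J},\qquad \sum_{|w|=u}v_w\otimes\mathsf a_uv_w=\sum_{|K|=u}(K)!\,e_K\otimes e_K. \tag{4}$$
Directly from the definition, for $0\le u\le|I|$,
$$e_I=\sum_{I'+I''=I,\ |I'|=u}\chi(I',I'')\,e_{I'}\otimes e_{I''}. \tag{5}$$

Relation (1) gives
$$x_{\mathbf c}b_i=-q\,x_{s_i\mathbf c}\quad(c_i<c_{i+1}),\qquad x_{\mathbf c}b_i=-x_{\mathbf c}\quad(c_i=c_{i+1}), \tag{6}$$
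where $s_i$ swaps positions $i$ and $i+1$. Together with the quadratic relation for $b$, this has two consequences.

**(a)** Each $x_{\mathbf c}b_i$ is a linear combination of maps $x_{\mathbf c'}$ with $\mathbf c'$ a rearrangement of $\mathbf c$.

**(b)** On $\Gamma^k$, we have $x_{s_i\mathbf c}=-q\,x_{\mathbf c}$ if $c_i<c_{i+1}$, and $x_{\mathbf c}=0$ if $\mathbf c$ has a repeated letter.

### Proof of (P) and (E)

Let $\mathbf c=(1,\dots,k,1,\dots,l)$. By (4) and (5), the left side of (P) is
$$x_{\mathbf c}\big(\mathsf s_{|A|,k-|A|}\otimes\mathsf s_{l-|C|,|C|}\big)(e_A\otimes e_B\otimes e_C).$$
By (a), this is a combination of terms $x_{\mathbf c'}(e_A\otimes e_B\otimes e_C)$ in which all letters of $\mathbf c'$ are at most $k$. Since $|B|>k$, each term vanishes by (b).

The right side of (E) is $x_{\mathbf c}(\mathsf s_{l,k-l}\otimes1)(e_J\otimes e_I)$. By (6), it equals
$$\sum_\pi(-q)^{\ell(\pi)}\,x_{\pi(1),\dots,\pi(l)}(e_J)\;x_{\pi(l+1),\dots,\pi(k),1,\dots,l}(e_I),$$
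summed over the permutations occurring in $\mathsf s_{l,k-l}$. By (b), only the identity contributes, and its term is $(-q)^{l(k-l)}D_JD_I$.

Both arguments also apply with $m-s+1,m-s+2,\dots$ in place of $1,2,\dots$. Applying $*$ then gives the mirrors.

### Proof of (I)

Put $k=u+|A|$ and $l=u+|B|$. We write $\boxtimes$ for the tensor sign between two groups of factors. Let $\mathcal N\subset V^{\otimes l}\boxtimes V^{\otimes k}$ be the common kernel of the maps
$$\xi\boxtimes\eta\longmapsto x_{\mathbf d}(\xi)^*\,x_{\mathbf c}(\eta),$$
where $\mathbf c$ runs over words in $\{1,\dots,r\}$ and $\mathbf d$ over words in $\{m-s+1,\dots,m\}$.

By (a), $\mathcal N$ is stable under the $b_i$ acting on either group. It contains every *contracted* tensor $\sum_a(v_a\otimes\xi')\boxtimes(v_a\otimes\eta')$, because $\sum_a\bar t_{d_1a}t_{ac_1}=\delta_{d_1c_1}=0$.

Consider
$$\Xi=\sum_{|w|=u}\mathsf s_{u,|B|+|Z|}(v_w\otimes e_{B+Z})\boxtimes\mathsf s_{u,|A|}(\mathsf a_uv_w\otimes e_A).$$
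By (4),
$$\Xi=\sum_{|K|=u}(K)!\,\langle K,B+Z\rangle\langle K,A\rangle\,e_{K+B+Z}\boxtimes e_{K+A}.$$
Only columns $K$ disjoint from $Z$ contribute, and for these $\langle K,B+Z\rangle=\chi(K,Z)\langle K,B\rangle$.

Let $\partial$ extract the coefficient of $v_Z$ in the last $|Z|$ positions of the first group. By (5),
$$\partial e_{K+B+Z}=\chi(K,Z)\chi(B,Z)\,e_{K+B}.$$
Since $\chi(B,Z)$ is a unit, (I) follows once we show that $\partial\Xi\in\mathcal N$.

Let $\pi$ occur in $\mathsf s_{u,|B|+|Z|}$. It permutes $l+|Z|$ positions and increases on the first $u$. Therefore
$$j:=\pi(1)\le l+|Z|-u+1\le l.$$
Factor $b_\pi=b_{j-1}\cdots b_1b_{\pi'}$ with $\pi'(1)=1$. Since $j\le l$, the operator $b_{j-1}\cdots b_1$ commutes with $\partial$. Neither $b_{\pi'}$ nor $\partial$ touches the first position. Hence
$$\sum_w\partial b_{\pi'}(v_w\otimes e_{B+Z})\boxtimes(v_w\otimes e_A)$$
is a sum of contracted tensors and lies in $\mathcal N$. The contribution of $\pi$ to $\partial\Xi$ is its image under $b_{j-1}\cdots b_1\boxtimes\mathsf s_{u,|A|}(\mathsf a_u\otimes1)$. This operator preserves $\mathcal N$, which proves (I).

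### Proof of (C)

From (1) we get $\bar T_1GT_1=T_2G\bar T_2$. For distinct even letters $c,d$, the $(di,cj)$ entry reads
$$t_{ic}\bar t_{dj}=\sum_{a,a'}G_{ai,a'j}\,\bar t_{da}t_{a'c}=g_{ij}\bar t_{dj}t_{ic}+z\delta_{ij}\sum_{a<i}\bar t_{da}t_{ac}.$$
This is rule (3), for every such $c$ and $d$. So it suffices to show that the normal form of $e_Ie_J^*$ lies in $(\Gamma^l)^*\otimes\Gamma^k$, where $k=|I|$ and $l=|J|$. Its coordinates in the basis $e_{J'}^*e_{I'}$ are then the $c^{IJ}_{I'J'}$.

Let $G_i$ denote $G$ acting in positions $i,i+1$. Moving one starred letter past $k$ unstarred ones gives
$$v_wv_j^*\longmapsto\sum_{a,w'}(G_1\cdots G_k)_{aw,\,w'j}\;v_a^*v_{w'}.$$
The braid relation gives $G_{i+1}(G_1\cdots G_k)=(G_1\cdots G_k)G_i$ for $i<k$. Thus this move commutes with each $b_i$ acting on the unstarred letters, and so does passage to the normal form. Rule (3) is invariant under $*$, so the same holds for the starred letters. Since $\Gamma^k$ is the joint $q^2$-eigenspace of the $b_i$, the claim follows. ∎

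### The coproduct of a minor

Relation (1) says that $b$ commutes with the coaction induced by $v_i\mapsto\sum_jt_{ij}\otimes v_j$. As $M$ is free, each $\Gamma^k$ is a subcomodule. The maps $x_{\mathbf c}$ are comodule maps. Therefore
$$\Delta D_I=\sum_K\gamma_{IK}\otimes D_K,\qquad \Delta\bar D_J=\sum_K\pm\gamma_{JK}^*\otimes\bar D_K, \tag{7}$$
where
$$\gamma_{IK}=\sum_w\pm\chi(w)\,t_{w_1k_1}t_{w_2k_2}\cdots. \tag{8}$$
Here $w$ runs over the rearrangements of $I$. The sign in (8) is $+$ when all factors are even.

## 4. Straightening

Order the columns by decreasing size, then by increasing $\Sigma$, breaking ties arbitrarily. Order the generators by listing first the $\bar D_J$, in the reverse of this order, and then the $D_I$, in this order. Standard words are then weakly increasing.

**Lemma 1.** *The listed relations express every nonstandard product of two generators as a $\Lambda$-linear combination of products whose first factor is strictly smaller.*

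*Proof.* For $D_I\bar D_J$, use (C). For $D_JD_I$ with $|J|<|I|$, use (E). For $\bar D_I\bar D_J$ with $|J|<|I|$, use the mirror of (E).

Suppose $k=|I|\ge|J|$ and $D_ID_J$ is nonstandard. Choose $c$ such that $i_c>j_c$, or such that $i_c=j_c$ is odd. Write $I=A+B_1$, where $B_1$ consists of the entries at least $i_c$. Write $J=B_2+C$, where $B_2$ consists of the entries at most $j_c$. Then $B=B_1+B_2$ is a column, and
$$|B|\ge(k-c+1)+c>k.$$
In (P), the term with $B'=B_1$ is a unit multiple of $D_ID_J$, because $A,B_1$ are disjoint and $B_2,C$ are disjoint. Since $B_1$ consists of the largest entries of $B$, every other term has
$$\Sigma(A+B')<\Sigma I,\qquad \Sigma(B''+C)>\Sigma J.$$
The first inequality settles $D_ID_J$. The second settles $\bar D_J\bar D_I$, using the mirror of (P).

Finally, suppose $\bar D_JD_I$ is nonstandard. Choose $h\le m$ with $\#_hI+\#_hJ>h$. Let $K_0$ be the set of letters at most $h$ lying in both columns, and let $Z$ be the set of those lying in neither. Then $|K_0|>|Z|$. Apply (I) with
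$$u=|K_0|,\qquad A=I-K_0,\qquad B=J-K_0.$$
The term $K=K_0$ is a unit multiple of $\bar D_JD_I$. Any contributing $K$ avoids $Z$ and the even letters of $A$ and $B$. So its letters that are at most $h$ belong to $K_0$. If $K\ne K_0$, it follows that $\Sigma K>\Sigma K_0$, and hence $\bar D_{K+B}$ is smaller than $\bar D_J$. ∎

By lexicographic induction, the relations rewrite every nonstandard word as a combination of lexicographically smaller standard words of the same multidegree.

## 5. Linear independence

We map $H$ to an algebra in which standard words have distinct leading monomials. The map substitutes a product of three triangular matrices for $T$. The first matrix records the even letters. The second records the odd letters of the $D_I$, and the third records those of the $\bar D_J$. In this section $\Bbbk$ is arbitrary.

### Triangular algebras

Order exponent vectors in $M$ lexicographically, with $t_{11}>t_{12}>\dots>t_{21}>\cdots$. The last term of (2) is smaller than the others. Hence the basis monomials satisfy
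$$t^et^f=(\text{unit})\,t^{e+f}+\text{terms with smaller exponent}, \tag{9}$$
where $t^{e+f}$ means zero if an odd variable has exponent greater than one.

If $t_{ij}$ or $t_{kl}$ in (2) lies above the diagonal, so does $t_{il}$. Thus the basis monomials involving an entry above the diagonal span an ideal. In the quotient, the diagonal entries commute with every generator up to a power of $q$. Invert them to obtain an algebra $\mathcal T$, with generators $\tau_{ij}$ ($i\ge j$) and $\tau_{ii}^{-1}$. It has a monomial basis, with integer exponents on the diagonal, and it satisfies (9).

The matrix $(\tau_{ij})$ has a lower triangular inverse with diagonal entries $\tau_{ii}^{-1}$. The odd entries of this inverse square to zero: over $\Lambda$ their squares are killed by $q+q^{-1}$, and $\mathcal T$ is free. We obtain homomorphisms
$$\phi:H\to\mathcal T,\quad T\mapsto(\tau_{ij}),\qquad\qquad \psi:H\to\mathcal T^{\mathrm{op}},\quad \psi(a)=\phi(a^*).$$
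Let $\mathcal T_0$ be the triangular algebra of size $m|0$, with generators $\alpha_{ij}$. Define $\phi_0:H\to\mathcal T_0$ by $T\mapsto(\alpha_{ij})\oplus1_n$. Put
$$\Phi=(\phi_0\otimes\phi\otimes\psi)(1\otimes\Delta)\Delta:\ H\longrightarrow\mathcal T_0\otimes\mathcal T\otimes\mathcal T^{\mathrm{op}}.$$

Give $\alpha_{ij}$ in the first factor degree $j$, and give $\tau_{ij}$ in the third factor degree $i$. Order the exponent vectors of the target by the following rules, in turn.

1. The vector with smaller first-factor degree is larger.
2. In case of a tie, the vector with smaller third-factor degree is larger.
3. Remaining ties are broken lexicographically, factor by factor.

This order is translation invariant. The relations are homogeneous for both degrees, so (9) holds in the target.

### Leading monomials

For a column $K$, write
$$\alpha_K=\prod_c\alpha_{k_c,c},\qquad \tau_K=\prod_c\tau_{k_c,c},\qquad \tau'_K=\prod_c\tau_{k_c,\,m-s+c}.$$
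Let $I^0$ be the even part of $I$, and let $J^c=\{1,\dots,m\}\setminus J$. Let $I^\flat$ be obtained from $I$ by replacing $I^0$ with the initial segment of $\{1,\dots,m\}$ of the same size. Let $J^\sharp$ be obtained from $J$ by replacing $J^0$ with the final segment of the same size.

**Lemma 2.** *The leading coefficients of $\Phi(D_I)$ and $\Phi(\bar D_J)$ are units. Their leading monomials are, respectively,*
$$\alpha_{I^0}\otimes\tau_{I^\flat}\otimes\prod_{c\le|I|}\tau_{cc}^{-1}\qquad\text{and}\qquad \alpha_{J^c}\prod_{i\le m}\alpha_{ii}^{-1}\otimes\prod_{j\in J^\sharp}\tau_{jj}^{-1}\otimes\tau'_{J^\sharp}.$$

*Proof.* For increasing $\mathbf c$, the increasing word gives the largest term of $x_{\mathbf c}(e_K)$. This remains the leading term in a triangular algebra, provided its variables lie on or below the diagonal. That condition holds for $\alpha_{I^0}$, $\alpha_{J^c}$, $\tau_{I^\flat}$ and $\tau'_{J^\sharp}$. For the last one, the $c$-th entry of $J^\sharp$ is either odd or equal to $m-|J^0|+c\ge m-s+c$.

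Let $k=|I|$. By triangularity, $\psi(D_K)$ vanishes unless $K=\{1,\dots,k\}$. Thus (7) gives
$$\Phi(D_I)=\sum_K\phi_0(\gamma_{IK})\otimes\phi(D_K)\otimes\prod_{c\le k}\tau_{cc}^{-1}.$$
By (8), $\phi_0(\gamma_{IK})$ vanishes unless $I$ and $K$ have the same odd part. In that case it is the ordinary quantum minor $[I^0|K^0]$ of $(\alpha_{ij})$, which has degree $\Sigma K^0$. This degree is smallest exactly when $K=I^\flat$. The first formula follows.

Similarly,
$$\Phi(\bar D_J)=\sum_{K,K'}\pm\,\phi_0(\gamma_{JK}^*)\otimes\phi(\gamma_{KK'}^*)\otimes\psi(\bar D_{K'}).$$
Again $J$ and $K$ must have the same odd part. We use the quantum Jacobi formula in $\mathrm{GL}_q(m)$ [9, §3.3.1]: the antipode of the minor $[K^0|J^0]$ is a power of $-q$ times $[J^c|K^c]\det_q^{-1}$. This antipode is $[J^0|K^0]^*$. Hence
$$\phi_0(\gamma_{JK}^*)=(\text{unit})\,[J^c|K^c]\prod_{i\le m}\alpha_{ii}^{-1}.$$
Its degree is $-\Sigma K^0$, which is smallest exactly when $K=J^\sharp$.

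By (8) and triangularity, $\phi(\gamma_{KK'}^*)$ vanishes unless $\Sigma K'>\Sigma K$ or $K'=K$. For $K'=K$ it equals $\prod_{j\in K}\tau_{jj}^{-1}$. The third factor has degree $\Sigma K'$, so the leading term comes from $K'=K=J^\sharp$. The second formula follows. ∎

For a word $\mathsf w$ in the generators, let $\nu(\mathsf w)$ be the sum of the leading exponents of the images of its factors under $\Phi$.

**Lemma 3.** *If $\mathsf w$ is standard, then $\Phi(\mathsf w)$ has leading exponent $\nu(\mathsf w)$ and unit leading coefficient. A standard word is determined by its multidegree and $\nu(\mathsf w)$.*

*Proof.* Write $\mathsf w=\bar D_{J_b}\cdots\bar D_{J_1}D_{I_1}\cdots D_{I_a}$. Let $P$ be the tableau with columns $I_1,\dots,I_a$, and let $Q$ be the tableau with columns $J_1,\dots,J_b$. Their rows weakly increase and contain no repeated odd letter.

For odd $i$, the exponent of $\tau_{ic}$ in the second factor counts the occurrences of $i$ in row $c$ of $P$. The exponent of $\tau_{i,m-s+c}$ in the third factor does the same for $Q$. No other odd variables occur. So all odd exponents in $\nu(\mathsf w)$ are at most one, and (9) proves the first assertion.

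Standardness implies that, for each $h\le m$, the count $\#_h$ weakly decreases along the sequence
$$J_b^c,\ \dots,\ J_1^c,\ I_1^0,\ \dots,\ I_a^0 .$$
These sets are therefore the columns of an ordinary semistandard tableau, possibly followed by empty columns. The multidegree determines $a$ and $b$. After removing $\prod_i\alpha_{ii}^{-b}$, the first factor records the content of each row of this tableau. It therefore determines the even parts of $P$ and $Q$. The odd variables determine the odd entries in each row, and hence $P$ and $Q$. ∎

**Proof of Theorem 1, except for $R^{(\mathbf a)}$.** Fix a multidegree. Project the target of $\Phi$ onto the span of the leading monomials of the standard words of that multidegree. By Lemma 3, the images of these words form a triangular matrix with units on the diagonal. So the words are independent, and they span a direct summand of the corresponding weight space of $H$. Different multidegrees lie in different weight spaces.

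By Section 3, the algebra with the listed presentation maps onto $R$. By Section 4, it is spanned by the standard words. Their images are independent, so the map is an isomorphism. Formula (7) gives the coaction. This proves parts 1 and 2.

Over a field, the rewriting rules of Lemma 1 are now a quadratic Gröbner basis, because the irreducible words are independent. An algebra with a quadratic Gröbner basis is Koszul, by Priddy's theorem [11, Chapter 4]. ∎

## 6. Segre–Veronese subalgebras

Let $\Bbbk$ be a field. Formula (9), Lemma 3 and the basis theorem give the following fact.

**(F)** A word $\mathsf w$ is a combination of standard words with $\nu\le\nu(\mathsf w)$. Any rearrangement of $\mathsf w$ equals a unit multiple of $\mathsf w$, modulo standard words with $\nu<\nu(\mathsf w)$.

Let $f$ be the sum of the entries of $\mathbf a$. As generators of $R^{(\mathbf a)}$ we take the standard words $Y=Y^1\cdots Y^f$ of multidegree $\mathbf a$. Call $Y_1\cdots Y_d$ *normal* if, for all $j<d$,
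$$Y_j^c\preceq Y_{j+1}^c\quad(c\text{ odd}),\qquad Y_{j+1}^c\preceq Y_j^c\quad(c\text{ even}).$$
Read the factors of a normal word in the order
$$Y_1^1,\dots,Y_d^1,\quad Y_d^2,\dots,Y_1^2,\quad Y_1^3,\dots,Y_d^3,\quad\dots$$
The result is a standard word of multidegree $d\mathbf a$.

Conversely, cut a standard word of multidegree $d\mathbf a$ into $f$ blocks of length $d$. Each block consists of generators of one type. By transitivity of $\preceq$, undoing the reading gives a normal word. So the reading is a bijection, and (F) shows that the normal words form a basis of $R^{(\mathbf a)}$. In particular, $R_{\mathbf a}$ generates.

Normality is a condition on adjacent factors. It remains to find a monomial order in which every non-normal product $YY'$ is a combination of smaller words.

For any word $Y_1\cdots Y_d$, sort each list $(Y_1^c,\dots,Y_d^c)$ increasingly, using the order of Section 4. Let $\beta(Y_1\cdots Y_d)$ be the concatenation of these lists for $c=1,\dots,f$. For a normal word, this is the reading above.

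Order the generators $Y$ lexicographically, using the order of Section 4 in odd positions and its reverse in even positions. Compare words $Y_1\cdots Y_d$ first by length, then by $\nu$, then lexicographically by $\beta$, and finally lexicographically in the $Y_j$. This is a monomial order, because the comparison of two sorted lists of equal size is unchanged when the same elements are added to both.

Let $YY'$ be non-normal, and work modulo normal words of smaller $\nu$. By (F), $YY'$ is a unit multiple of $\beta(YY')$. There are two cases.

- Suppose $\beta(YY')$ is nonstandard. By Section 4 and (F), it is a combination of lexicographically smaller standard words with $\nu\le\nu(YY')$. Replacing them by the corresponding normal words gives a combination of words smaller than $YY'$.
- Suppose $\beta(YY')$ is standard. Then $YY'$ is a unit multiple of the normal word $WW'$ with the same $\beta$ and $\nu$. Here $W^c$ is the smaller of $Y^c,Y'^c$ for odd $c$, and the larger for even $c$. Thus $W\le Y$. Equality would give $WW'=YY'$, so $W<Y$.

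Hence $R^{(\mathbf a)}$ has a quadratic Gröbner basis and is Koszul. This completes the proof of Theorem 1. ∎

## 7. Other orderings and quantum Minkowski superspace

The Poincaré supergroup becomes a block triangular group when the odd indices are placed in the middle. We therefore allow any total order $\lhd$ on the letters that agrees with $<$ on the even letters. Manin's construction and basis theorem apply to every such order [10].

In this section, use $\lhd$ to define $g$, $\chi$, $v_I$, rule (3) and the triangular algebra $\mathcal T$. Keep the original definition of standard words.

**Theorem 2.** *Let $\Bbbk=\mathbb C[q^{\pm1}]$.*

1. *For every such order, $R$ has the presentation and the standard basis of Theorem 1. Its specialization at any $q\in\mathbb C^\times$ is Koszul.*
2. *Let $\mathcal K=\{r\}$ and $\mathcal L=\{s\}$, and place the odd letters between $m-s$ and $m-s+1$. Then $D_\circ=D_{\{1,\dots,r\}}$ and $\bar D_\circ=\bar D_{\{m-s+1,\dots,m\}}$ are non-zero-divisors, and they commute with each generator up to a power of $q$. The algebra*
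$$\mathcal M=R[D_\circ^{-1},\bar D_\circ^{-1}]_{(0,0)}$$
*is free over $\Bbbk$, and $\mathcal M/(q-1)$ is the coordinate ring of the big cell of $X$.*
3. *In the setting of part 2, let $H_P$ be the block lower triangular quotient of $H$, with blocks of sizes $r|0$, $(m-r-s)|n$ and $s|0$. Then $\Delta$ induces a coaction $\mathcal M\to H_P\otimes\mathcal M$.*

For $m=4$ and $r=s=2$, the algebra $\mathcal M$ deforms the full Minkowski superspace $\mathbb C^{4|4n}$. The algebra $H_P$ is then the quantum Poincaré supergroup, extended by dilations, R-symmetry and the centre.

*Proof.* (1) Section 3 never uses that the even letters come first. Lemma 1 uses only which coefficients vanish and which are units. So the relations hold and the standard words span.

At $q=1$, the algebra $H$ does not depend on the order, and the generators of $R$ change only by signs. So the standard words are independent at $q=1$, by Theorem 1. Now consider
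$$(\phi\otimes\psi)\Delta:H\to\mathcal T\otimes\mathcal T^{\mathrm{op}}.$$
At $q=1$ this is pullback along the multiplication of lower and upper triangular supermatrices, which is injective by Gauss decomposition. The target is free over $\Bbbk$. A nontrivial relation among the images of standard words could therefore be divided by a power of $q-1$ and specialized to a nontrivial relation at $q=1$. This proves independence.

The rules of Lemma 1 remain a quadratic Gröbner basis in every specialization, which gives the Koszul property.

(2) For this order, the orbit of the base flag under the lower triangular supergroup is the big cell. So at $q=1$ the map $\phi$ is injective on each graded piece of $R$. Different pieces have different column weights in $\mathcal T$. The specialization argument of (1) now shows that $\phi:R\to\mathcal T$ is injective.

We have
$$\phi(D_\circ)=\prod_{i\le r}\tau_{ii},\qquad \phi(\bar D_\circ)=\prod_{m-s<i\le m}\tau_{ii}^{-1},$$
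and $\tau_{ii}\tau_{jk}=q^{\delta_{ik}-\delta_{ij}}\tau_{jk}\tau_{ii}$ for even $i$. The images of the generators of $R$ are homogeneous for both row and column weight. This proves the assertions about $D_\circ$ and $\bar D_\circ$, and it embeds $\mathcal M$ in the part of $\mathcal T$ of column weight zero.

Only finitely many monomials of $\mathcal T$ have given row and column weights. So each row-weight space of $\mathcal M$ is a submodule of a finitely generated free module over the principal ideal domain $\Bbbk$, and is therefore free. Localization commutes with setting $q=1$. The locus in $X$ where $D_\circ$ and $\bar D_\circ$ are invertible is the big cell, which identifies $\mathcal M/(q-1)$.

(3) The Hopf superalgebra $H_P$ is obtained by killing the entries of $T$ and $\bar T$ above the diagonal blocks. By (7) and (8), the induced coaction on $R$ sends
$$D_\circ\mapsto D_\circ\otimes D_\circ,\qquad \bar D_\circ\mapsto\bar D_\circ\otimes\bar D_\circ .$$
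The first tensor factors are group-like in $H_P$, hence invertible. The coaction therefore extends to the localization. It preserves the multidegree, so it restricts to $\mathcal M$. ∎

## 8. The restriction on the flag type

Quadraticity can fail for other flag types, even at $q=1$ and even when each Grassmannian factor is a projective superspace.

Let $m,n\ge1$ with $m+n\ge3$, and consider
$$\mathrm{Fl}(1|0,\ m|n-1;\ m|n)\subset\mathbb P^{m-1|n}\times\mathbb P^{n-1|m}.$$
Use coordinates $(x_i\,|\,\theta_\mu)$ and $(y_\mu\,|\,\eta_i)$. The flag supervariety is cut out by the odd equation
$$Q=\sum_i\eta_ix_i+\sum_\mu y_\mu\theta_\mu=0,$$
so its ideal is the saturation of $(Q)$.

Multiplication by $Q$ is the Koszul differential of the even variables. Its homology is one-dimensional, spanned by the product $\omega$ of all the odd variables. Hence $x_i\omega$ and $y_\mu\omega$ lie in $(Q)$, and $\omega$ lies in the saturation. Conversely, every element of the saturation is killed by $Q$, since $Q^2=0$ and $x_1y_1$ is a non-zero-divisor. The ideal is therefore $(Q,\omega)$, and it needs a generator of degree $m+n>2$.
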